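\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The max-min principle for algebraic actions via a minimal norm argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

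\begin{abstract}
For an algebraic action of a sofic group, Hayes proved that two measurable families of closed subgroups coincide: the largest one whose Haar measure is a generalized local weak$^{*}$ limit of measures on topological microstates, and the smallest one that absorbs all topological microstates. We give a short, self-contained proof in full generality. Among all generalized local weak$^{*}$ limits we take one of least norm, for a translation-invariant inner product. The parallelogram law shows that it is the Haar measure of the required family. The lattice theorem on which the original proof rests is not needed, and we recover it as a consequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a countable group acting by continuous automorphisms on a compact metrizable group $X$, not necessarily abelian. Such an \emph{algebraic action} preserves the Haar probability measure $m_{X}$. When $G$ has a sofic approximation $\sigma_{k}\colon G\to S_{d_{k}}$, the action therefore has both a measure entropy and a topological entropy \cite{Bowen,KerrLi}, and one would like to know when they coincide. Hayes \cite{HayesLDE} showed that they do if the action is strongly sofic. For ergodic actions, results of Austin \cite{Austin} and Hayes \cite{HayesLDE} reduce strong soficity to finding measures on $X^{d_{k}}$ which concentrate on approximately equivariant points and have most of their marginals close to $m_{X}$. The max-min principle of \cite{HayesLW} identifies the exact obstruction to finding such measures, and it underlies the entropy results of that paper. Our purpose is to give an elementary proof of this principle.

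We keep the notation of \cite{HayesLW}; full definitions are in Section \ref{S:background}. A free ultrafilter $\omega$ on $\N$ turns the sets $\{1,\dots,d_{k}\}$ into a Loeb probability space $(Z_{\omega},u_{\omega})$ on which $G$ acts. A \emph{topological microstate} is an equivariant measurable map $Z_{\omega}\to X$. The marginals of a sequence of measures on $X^{d_{k}}$ define a measurable map $Z_{\omega}\to\Prob(X)$, its \emph{generalized local weak$^{*}$ limit}. The limits of sequences asymptotically supported on topological microstates form a set $\cL_{\omega}(G\actson X)$. Finally, $\Sub(X)\subseteq\cF(X)$ are the spaces of closed subgroups and of nonempty closed subsets of $X$, and maps into them are ordered by inclusion almost everywhere.

\begin{thm}[Hayes, Theorem 1.5 in \cite{HayesLW}]\label{T:main}
Let $G\actson X$ be an algebraic action of a countable sofic group, $(\sigma_{k})_{k}$ a sofic approximation of $G$, and $\omega$ a free ultrafilter on $\N$.
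\begin{enumerate}[(i)]
\item Among the $Y\in\Meas(Z_{\omega},\Sub(X))$ with $m_{Y}\in\cL_{\omega}(G\actson X)$ there is a largest one.
\item This $Y$ is the smallest element of $\Meas(Z_{\omega},\Sub(X))$, and even of $\Meas(Z_{\omega},\cF(X))$, that absorbs all topological microstates.
\item We have $Y=X$ exactly when some sequence $\mu_{k}\in\Prob(X^{d_{k}})$, asymptotically supported on topological microstates, converges locally weak$^{*}$ to $m_{X}$ as $k\to\omega$.
\end{enumerate}
\end{thm}

The applications to residually finite groups in \cite{HayesLW} use the following special case.

\begin{cor}[Hayes, Corollary 1.7 in \cite{HayesLW}]\label{C:ergodic}
Suppose in addition that the centralizer of $G$ in the metric ultraproduct $\prod_{k\to\omega}S_{d_{k}}$ is ergodic on $(Z_{\omega},u_{\omega})$. Then $Y$ is almost everywhere equal to a single closed $G$-invariant subgroup of $X$. Thus the largest closed subgroup whose Haar measure lies in $\cL_{\omega}(G\actson X)$ is the smallest closed subgroup that absorbs all topological microstates.
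\end{cor}

The only earlier proof of Theorem \ref{T:main} known to us is the original one, which builds $Y$ from below. It shows that the families $H$ with $m_{H}\in\cL_{\omega}(G\actson X)$ form a complete join-lattice \cite[Theorem 2.15]{HayesLW}. To do so, it first proves that $\cL_{\omega}(G\actson X)$ is closed under convergence in measure. It then uses the spectral theorem to write the Haar measures of generated subgroups and of finite joins as limits of convolution powers. For uncountable joins it represents everything by projections on $L^{2}(Z_{\omega},L^{2}(X))$, and uses the strong closedness of an algebra of decomposable operators together with the classification of idempotent measures \cite{KawadaIto,Wendel}. Hayes later gave a shorter argument of the same kind for closed subsemigroups of $\Prob(X)$, by means of the Peter--Weyl theorem \cite[Lemmas 2.1 and 2.2]{HayesWC}. That version has no parameter $z\in Z_{\omega}$ and takes place in the compact space $\Sub(X)$.

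We instead obtain $m_{Y}$ in one step. For a translation-invariant inner product on measures, the parallelogram law says that the midpoint of $p$ and $q*p$ has smaller norm than $p$, unless $q$ is carried by the stabilizer of $p$. The set $\cL_{\omega}(G\actson X)$ is stable under taking such midpoints. So if $\mu$ is an element of least norm, then every element is carried by the stabilizer of $\mu$. In particular $\mu$ is carried by its own stabilizer, which means that it is a Haar measure. No joins, convolution powers, spectral theory, operator algebras or representation theory are involved, and we never put a topology on a space of maps on $Z_{\omega}$. Beyond textbook facts about compact spaces and Haar measure, the only result we quote is the construction of Loeb measure.

Finding fixed points by minimizing a norm over a convex set is a classical device, going back to Alaoglu--Birkhoff \cite{AlaogluBirkhoff}; see \cite{RadjaviRosenthal} for a related fixed point theorem for convex semigroups of contractions. Hayes uses the device in \cite[Theorem B.3]{HayesLW} for another purpose, namely to produce a vector fixed by the centralizer. The framework is also his, as are the stability of $\cL_{\omega}(G\actson X)$ under convolution and convex combinations and the statement of Lemma \ref{L:absorb} below. Our contribution is the observation that a single minimization, combined with convolution, replaces the whole lattice construction.

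The paper is arranged as follows. Section \ref{S:reduction} reduces Theorem \ref{T:main} to Theorem \ref{T:reduction}, a statement in which $G$ does not appear, and Section \ref{S:proof} proves that statement. Appendix \ref{A:standard} proves three standard facts used along the way. Appendix \ref{A:lattice}, on which nothing else depends, recovers Hayes's lattice theorem.

\section{Reduction of the main theorem: subadditive defect functions}\label{S:reduction}

\subsection{Background and statement of the reduction}\label{S:background}

Fix a compatible bi-invariant metric $\rho\leq 1$ on $X$. (From any compatible $\rho_{0}\leq1$ one obtains such a metric as $\max_{a,b}\rho_{0}(axb,ayb)$.) Then
\begin{equation}\label{E:biinvariant}
\rho(xy,x'y')\leq\rho(x,x')+\rho(y,y').
\end{equation}
We give spaces of probability measures the weak$^{*}$ topology, and $\cF(X)$ and $\Sub(X)$ the Hausdorff metric. All these spaces are compact and metrizable, and convolution is jointly continuous. The function
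\begin{equation}\label{E:distance}
(p,C)\longmapsto\int\rho(x,C)\,dp(x)\qquad\text{on }\Prob(X)\times\cF(X)
\end{equation}
is continuous in $p$ and $1$-Lipschitz in $C$, hence continuous. It vanishes exactly when $p(C)=1$.

Let $Z_{\omega}$ be the set of sequences $(j_{k})_{k}$ with $1\leq j_{k}\leq d_{k}$, modulo agreement on a set in $\omega$. Subsets $A_{k}\subseteq\{1,\dots,d_{k}\}$ determine the \emph{internal set} $\prod_{k\to\omega}A_{k}$ of those $(j_{k})_{k}$ with $\{k:j_{k}\in A_{k}\}\in\omega$. By Loeb's construction \cite{Loeb} (see also \cite{ElekSzegedy}), the $\sigma$-algebra generated by the internal sets carries a probability measure $u_{\omega}$ with $u_{\omega}(\prod_{k\to\omega}A_{k})=\lim_{k\to\omega}|A_{k}|/d_{k}$, and each measurable set differs from an internal set by a null set.

For $K$ compact and metrizable, $\Meas(Z_{\omega},K)$ is the set of measurable maps $Z_{\omega}\to K$ modulo null sets. Given $f_{k}\in K^{d_{k}}$, let $(f_{k})_{k\to\omega}\colon Z_{\omega}\to K$ be the map $(j_{k})_{k}\mapsto\lim_{k\to\omega}f_{k}(j_{k})$. This operation commutes with continuous maps of finitely many variables. We call $(f_{k})_{k}$ a \emph{lift} of $f$ if $f=(f_{k})_{k\to\omega}$ almost everywhere. The following standard facts are proved in Appendix \ref{A:standard}.

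\begin{prop}\label{P:standard}
Let $K$ be a nonempty compact metrizable space.
\begin{enumerate}[(a)]
\item If $f_{k}\in K^{d_{k}}$, then $f=(f_{k})_{k\to\omega}$ is measurable, and for all $h\in C(K,\R)$,
\[\int h\circ f\,du_{\omega}=\lim_{k\to\omega}\frac{1}{d_{k}}\sum_{j=1}^{d_{k}}h(f_{k}(j)).\]
\item Every element of $\Meas(Z_{\omega},K)$ has a lift.
\item The map $H\mapsto m_{H}$ is a homeomorphism from $\Sub(X)$ onto a closed subset of $\Prob(X)$.
\end{enumerate}
\end{prop}

For $\nu_{k}\in\Prob(X^{d_{k}})$ with marginals $\nu_{k,1},\dots,\nu_{k,d_{k}}$, put
\[\cE((\nu_{k})_{k})=(j\mapsto\nu_{k,j})_{k\to\omega}\in\Meas(Z_{\omega},\Prob(X)).\]
The sequence \emph{converges locally weak$^{*}$} to $p\in\Prob(X)$ as $k\to\omega$ if, for each neighborhood $\mathcal{O}$ of $p$, the proportion of $j$ with $\nu_{k,j}\in\mathcal{O}$ tends to $1$ along $\omega$. By Proposition \ref{P:standard}(a), with $h$ the distance to $p$, this means that $\cE((\nu_{k})_{k})=p$ almost everywhere.

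For $H\in\Meas(Z_{\omega},\Sub(X))$, let $m_{H}$ be the map $z\mapsto m_{H(z)}$. For $\nu\in\Meas(Z_{\omega},\Prob(X))$ and $F\in\Meas(Z_{\omega},\cF(X))$, write $\nu\preceq F$ if $\nu(z)(F(z))=1$ almost everywhere. Haar measure has full support, so $m_{H}\preceq F$ is equivalent to $H\leq F$. Having chosen a lift $(F_{k})_{k}$ of $F$, set
\[D^{F}_{k}(\phi)=\frac{1}{d_{k}}\sum_{j=1}^{d_{k}}\rho(\phi(j),F_{k}(j)),\qquad\phi\in X^{d_{k}}.\]
Proposition \ref{P:standard}(a), applied to the function \eqref{E:distance}, gives
\begin{equation}\label{E:support}
\cE((\nu_{k})_{k})\preceq F\quad\Longleftrightarrow\quad\lim_{k\to\omega}\int D^{F}_{k}\,d\nu_{k}=0.
\end{equation}

We now bring in the dynamics. Each $g\in G$ acts on $Z_{\omega}$ by the measure-preserving bijection $(j_{k})_{k}\mapsto(\sigma_{k}(g)j_{k})_{k}$; we will need no other property of $(\sigma_{k})_{k}$. For $\phi\in X^{d_{k}}$, let
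\[r_{k,g}(\phi)=\frac{1}{d_{k}}\sum_{j=1}^{d_{k}}\rho\bigl(\phi(\sigma_{k}(g)j),\,g\phi(j)\bigr).\]

\begin{defn}
A \emph{topological microstate} is a $\Theta\in\Meas(Z_{\omega},X)$ such that $\Theta(gz)=g\Theta(z)$ almost everywhere, for each $g\in G$. An element $F\in\Meas(Z_{\omega},\cF(X))$ \emph{absorbs all topological microstates} if each such $\Theta$ satisfies $\Theta(z)\in F(z)$ almost everywhere. A sequence $\nu_{k}\in\Prob(X^{d_{k}})$ is \emph{asymptotically supported on topological microstates} if
\[\lim_{k\to\omega}\nu_{k}(\{\phi:r_{k,g}(\phi)<\varepsilon\})=1\qquad\text{for all }g\in G,\ \varepsilon>0.\]
The image under $\cE$ of the set of these sequences is $\cL_{\omega}(G\actson X)$.
\end{defn}

In \cite{HayesLW} the role of $r_{k,g}$ is played by the corresponding quadratic mean, or by the proportion of pairs outside a neighborhood of the diagonal. Since $X$ is compact, Markov's inequality shows that these choices define the same sequences. The next definition isolates what we use about them.

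\begin{defn}
A \emph{defect} is a sequence $\Delta$ of continuous functions $\Delta_{k}\colon X^{d_{k}}\to[0,\infty)$ which vanish at the identity and satisfy
\[\Delta_{k}(\phi\psi)\leq\Delta_{k}(\phi)+\Delta_{k}(\psi).\]
For $\eta\in\Prob(X^{d_{k}})$ write $\Delta_{k}(\eta)=\int\Delta_{k}\,d\eta$. Let $\cP(\Delta)$ be the set of sequences $\nu_{k}\in\Prob(X^{d_{k}})$ with $\lim_{k\to\omega}\Delta_{k}(\nu_{k})=0$, and let $\cL(\Delta)=\cE(\cP(\Delta))$.
\end{defn}

\begin{thm}\label{T:reduction}
For every defect $\Delta$ there is a $Y\in\Meas(Z_{\omega},\Sub(X))$ such that $m_{Y}\in\cL(\Delta)$ and $\nu\preceq Y$ for all $\nu\in\cL(\Delta)$.
\end{thm}

\subsection{Deduction of the main theorem and of the ergodic centralizer case}\label{S:deduction}

Choose weights $w_{g}>0$ with $\sum_{g\in G}w_{g}=1$, and put
\[\Delta^{G}_{k}=\sum_{g\in G}w_{g}\,r_{k,g}.\]
This is a defect, by \eqref{E:biinvariant} and because $G$ acts by automorphisms. As $0\leq r_{k,g}\leq1$, the series converges uniformly in $k$ and $\phi$, and $r_{k,g}$ tends to $0$ in probability if and only if it does so in mean. Hence
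\[\cL(\Delta^{G})=\cL_{\omega}(G\actson X).\]
If $(\phi_{k})_{k}$ is a lift of $\Theta\in\Meas(Z_{\omega},X)$, then Proposition \ref{P:standard}(a) gives
\[\lim_{k\to\omega}\Delta^{G}_{k}(\phi_{k})=\sum_{g\in G}w_{g}\int\rho(\Theta(gz),g\Theta(z))\,du_{\omega}(z).\]
So $\Theta$ is a topological microstate if and only if $\lim_{k\to\omega}\Delta^{G}_{k}(\phi_{k})=0$.

The next lemma is part of \cite[Proposition 2.12]{HayesLW}. We prove it directly, by testing $F$ against the microstate farthest from it.

\begin{lem}\label{L:absorb}
An element $F\in\Meas(Z_{\omega},\cF(X))$ absorbs all topological microstates if and only if $\nu\preceq F$ for all $\nu\in\cL_{\omega}(G\actson X)$.
\end{lem}

\begin{proof}
If $\Theta$ is a topological microstate with lift $(\phi_{k})_{k}$, then $z\mapsto\delta_{\Theta(z)}$ equals $\cE((\delta_{\phi_{k}})_{k})$ and so lies in $\cL(\Delta^{G})$. This proves the ``if'' direction.

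Conversely, suppose that $F$ absorbs all topological microstates, and let $(\nu_{k})_{k}\in\cP(\Delta^{G})$. Put $\varepsilon_{k}=(\Delta^{G}_{k}(\nu_{k})+1/k)^{1/2}$, which tends to $0$ along $\omega$. The compact set $A_{k}=\{\Delta^{G}_{k}\leq\varepsilon_{k}\}$ contains the identity, and $\nu_{k}(A_{k})\geq1-\varepsilon_{k}$ by Markov's inequality. Let $\phi_{k}$ maximize $D^{F}_{k}$ on $A_{k}$. Since $D^{F}_{k}\leq1$,
\[\int D^{F}_{k}\,d\nu_{k}\leq D^{F}_{k}(\phi_{k})+\varepsilon_{k}.\]
Now $(\phi_{k})_{k\to\omega}$ is a topological microstate, so $F$ absorbs it, and \eqref{E:support} for the measures $\delta_{\phi_{k}}$ gives $\lim_{k\to\omega}D^{F}_{k}(\phi_{k})=0$. A second use of \eqref{E:support} gives $\cE((\nu_{k})_{k})\preceq F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $Y$ be given by Theorem \ref{T:reduction} for the defect $\Delta^{G}$.

(i): We have $m_{Y}\in\cL_{\omega}(G\actson X)$. If also $m_{H}\in\cL_{\omega}(G\actson X)$, then $m_{H}\preceq Y$, that is, $H\leq Y$.

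(ii): By Lemma \ref{L:absorb}, $Y$ absorbs all topological microstates. If $F$ does too, then the same lemma gives $m_{Y}\preceq F$, that is, $Y\leq F$.

(iii): By (i), $Y=X$ if and only if the constant map $m_{X}$ lies in $\cL_{\omega}(G\actson X)$. As noted above, $\cE((\mu_{k})_{k})=m_{X}$ means that $\mu_{k}$ converges locally weak$^{*}$ to $m_{X}$ as $k\to\omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ergodic}]
An element of the centralizer acts on $Z_{\omega}$ by a measure-preserving bijection $\tau$ which commutes almost everywhere with each $g\in G$. If $\Theta$ is a topological microstate, then so is $\Theta\circ\tau^{-1}$. Hence $Y\circ\tau$ absorbs all topological microstates, and $Y\leq Y\circ\tau$. The same holds for $\tau^{-1}$, so $Y=Y\circ\tau$. By ergodicity $Y$ is almost everywhere constant. For $g\in G$, every topological microstate satisfies $\Theta(z)=g^{-1}\Theta(gz)\in g^{-1}Y$ almost everywhere. Thus $Y\subseteq g^{-1}Y$ for all $g$, and $Y$ is $G$-invariant. The last assertion now follows from Theorem \ref{T:main}(i) and (ii).
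\end{proof}

\section{Proof of the reduction}\label{S:proof}

For $p\in\Prob(X)$, let $\Stab(p)=\{x\in X:\delta_{x}*p=p\}$. This is a closed subgroup of $X$.

\begin{lem}\label{L:norm}
There is a norm on the finite signed measures on $X$, weak$^{*}$ continuous on $\Prob(X)$, such that
\[\left\|\tfrac12(p+q*p)\right\|\leq\|p\|\qquad\text{for all }p,q\in\Prob(X),\]
with equality only if $q(\Stab(p))=1$.
\end{lem}

\begin{proof}
Take a dense sequence $(f_{n})_{n\geq1}$ in the unit ball of $C(X,\R)$, and for a finite signed measure $p$ set
\[\|p\|^{2}=\sum_{n\geq1}2^{-n}\int\left(\int f_{n}(ay)\,dp(y)\right)^{2}dm_{X}(a).\]
The inner integrals are continuous in $a$. So if $\|p\|=0$, they all vanish at the identity, and $p=0$. Thus $\|\cdot\|$ is the norm of an inner product. It is continuous on $\Prob(X)$ by dominated convergence, and the substitution $a\mapsto ax$ shows that $\|\delta_{x}*p\|=\|p\|$.

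The measure $\frac12(p+q*p)$ is the $q$-average of the measures $\frac12(p+\delta_{x}*p)$. Applying the Cauchy--Schwarz inequality to each inner integral, and then Fubini's theorem and the parallelogram law, we obtain
\[\left\|\frac{p+q*p}{2}\right\|^{2}\leq\int\left\|\frac{p+\delta_{x}*p}{2}\right\|^{2}dq(x)=\|p\|^{2}-\frac14\int\|\delta_{x}*p-p\|^{2}\,dq(x).\]
The last integral vanishes only if $q(\Stab(p))=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:reduction}]
For $\nu\in\Meas(Z_{\omega},\Prob(X))$, and for $\eta\in\Prob(X^{d_{k}})$ with marginals $\eta_{j}$, put
\[I(\nu)=\int\|\nu(z)\|^{2}\,du_{\omega}(z),\qquad I_{k}(\eta)=\frac{1}{d_{k}}\sum_{j=1}^{d_{k}}\|\eta_{j}\|^{2}.\]
By Proposition \ref{P:standard}(a), $I(\cE((\nu_{k})_{k}))=\lim_{k\to\omega}I_{k}(\nu_{k})$. The point masses at the identity show that $\cL(\Delta)$ is nonempty. Let $c$ be the infimum of $I$ on $\cL(\Delta)$.

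\smallskip
\emph{Claim 1: There is a $(\mu_{k})_{k}\in\cP(\Delta)$ such that $\mu=\cE((\mu_{k})_{k})$ has $I(\mu)=c$.}

Let $\mu_{k}$ minimize the continuous function $\eta\mapsto\Delta_{k}(\eta)+|I_{k}(\eta)-c|$ on the compact space $\Prob(X^{d_{k}})$. For any $(\nu_{k})_{k}\in\cP(\Delta)$, comparing $\mu_{k}$ with $\nu_{k}$ gives
\[\lim_{k\to\omega}\bigl(\Delta_{k}(\mu_{k})+|I_{k}(\mu_{k})-c|\bigr)\leq I(\cE((\nu_{k})_{k}))-c.\]
The right side can be made arbitrarily small, so the left side is $0$. This proves the claim.

\smallskip
\emph{Claim 2: If $\nu\in\cL(\Delta)$, then $\nu(z)\bigl(\Stab(\mu(z))\bigr)=1$ for almost every $z$.}

Write $\nu=\cE((\nu_{k})_{k})$ with $(\nu_{k})_{k}\in\cP(\Delta)$, and let $\lambda_{k}=\frac12(\mu_{k}+\nu_{k}*\mu_{k})$. Subadditivity gives $\Delta_{k}(\lambda_{k})\leq\Delta_{k}(\mu_{k})+\frac12\Delta_{k}(\nu_{k})$. So $\lambda=\cE((\lambda_{k})_{k})$ lies in $\cL(\Delta)$, and $I(\lambda)\geq I(\mu)$. The coordinate projections are homomorphisms and convolution is continuous, so
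\[\lambda(z)=\tfrac12\bigl(\mu(z)+\nu(z)*\mu(z)\bigr).\]
Lemma \ref{L:norm} gives $\|\lambda(z)\|\leq\|\mu(z)\|$. Since $I(\lambda)\geq I(\mu)$, equality holds almost everywhere, and the equality case of the lemma proves the claim.

\smallskip
Put $Y(z)=\Stab(\mu(z))$. By Claim 2 with $\nu=\mu$, for almost every $z$ the measure $\mu(z)$ is a probability measure on the compact group $Y(z)$. It is left invariant by the definition of $Y(z)$, so $\mu(z)=m_{Y(z)}$. By Proposition \ref{P:standard}(c), $Y$ is therefore measurable after modification on a null set. Thus $m_{Y}=\mu\in\cL(\Delta)$, and Claim 2 says that $\nu\preceq Y$ for all $\nu\in\cL(\Delta)$.
\end{proof}

\appendix

\section{Standard facts on Loeb measure and Haar measure}\label{A:standard}

\begin{proof}[Proof of Proposition \ref{P:standard}]
(a): For $h\in C(K,\R)$ we have
\[\{h\circ f>0\}=\bigcup_{n\geq1}\prod_{k\to\omega}\{h\circ f_{k}>1/n\}.\]
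Every open subset of $K$ has the form $\{h>0\}$, so $f$ is measurable. For the integral, round $h\circ f_{k}$ down to a multiple of $1/n$. The rounded functions $s_{k}$ take values in one finite set, so the level sets of $s=(s_{k})_{k\to\omega}$ are the internal sets determined by the level sets of the $s_{k}$. Hence $\int s\,du_{\omega}=\lim_{k\to\omega}d_{k}^{-1}\sum_{j}s_{k}(j)$. Rounding changes each side of the desired formula by at most $1/n$, and $n$ is arbitrary.

(b): First let $K=\{0,1\}^{\N}$. The $n$th coordinate of $f$ agrees almost everywhere with the indicator of an internal set $\prod_{k\to\omega}A_{n,k}$, and then $f_{k}(j)=(1_{A_{n,k}}(j))_{n}$ is a lift. In general, take a continuous surjection $\pi\colon C\to K$ from the Cantor set $C\subseteq[0,1]$. The section $s(x)=\min\pi^{-1}(x)$ is Borel, because $\{s\leq t\}=\pi(C\cap[0,t])$ is closed. Lift $s\circ f$ by the first case and compose with $\pi$.

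(c): Suppose $H_{n}\to H$ in $\Sub(X)$ and $m_{H_{n}}\to p$. Continuity of \eqref{E:distance} gives $p(H)=1$. Each $x\in H$ is a limit of points $x_{n}\in H_{n}$, so $\delta_{x}*p=\lim_{n}\delta_{x_{n}}*m_{H_{n}}=p$. Hence $p=m_{H}$. As $\Prob(X)$ is compact, this shows that $H\mapsto m_{H}$ is continuous. It is injective because $\supp m_{H}=H$, and its domain is compact.
\end{proof}

\section{Application of the method to the lattice structure}\label{A:lattice}

Applying Theorem \ref{T:reduction} to a different defect gives the following.

\begin{thm}\label{T:lattice}
For any $\mathcal{A}\subseteq\Meas(Z_{\omega},\Prob(X))$ there is a smallest $H\in\Meas(Z_{\omega},\Sub(X))$ with $\nu\preceq H$ for all $\nu\in\mathcal{A}$. If $\mathcal{A}$ is countable, then $H(z)$ is the closed subgroup generated by $\bigcup_{\nu\in\mathcal{A}}\supp\nu(z)$. If $\mathcal{A}\subseteq\cL_{\omega}(G\actson X)$, then $m_{H}\in\cL_{\omega}(G\actson X)$.
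\end{thm}

\begin{proof}
For countable $\mathcal{B}\subseteq\mathcal{A}$, let $H_{\mathcal{B}}(z)$ be the closed subgroup generated by the supports of the $\nu(z)$ with $\nu\in\mathcal{B}$. It meets an open set $U$ exactly when $U$ has positive mass under some finite (possibly empty) convolution product of these measures and their images under inversion. The sets $\{C:C\cap U\neq\varnothing\}$ generate the Borel $\sigma$-algebra of $\cF(X)$, so $H_{\mathcal{B}}$ is measurable. It is clearly the smallest element with $\nu\preceq H_{\mathcal{B}}$ for all $\nu\in\mathcal{B}$.

Now choose a countable $\mathcal{B}\subseteq\mathcal{A}$ minimizing
\[\iint\rho(x,H_{\mathcal{B}}(z))\,dm_{X}(x)\,du_{\omega}(z);\]
the union of a minimizing sequence will do. The inner integral strictly decreases when the closed subgroup strictly grows. So $H_{\mathcal{B}\cup\{\nu\}}=H_{\mathcal{B}}$ almost everywhere for each $\nu\in\mathcal{A}$, and $H=H_{\mathcal{B}}$ is as required.

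Finally suppose $\mathcal{A}\subseteq\cL_{\omega}(G\actson X)$, and define $D^{H}_{k}$ using a lift of $H$ with values in $\Sub(X)$. By \eqref{E:biinvariant}, $\Delta_{k}=\Delta^{G}_{k}+D^{H}_{k}$ is a defect, and by \eqref{E:support},
\[\cL(\Delta)=\{\nu\in\cL_{\omega}(G\actson X):\nu\preceq H\}\supseteq\mathcal{A}.\]
Let $Y$ be given by Theorem \ref{T:reduction} for $\Delta$. Then $Y\leq H$ since $m_{Y}\in\cL(\Delta)$, and $H\leq Y$ since $\nu\preceq Y$ for all $\nu\in\mathcal{A}$. Hence $m_{H}=m_{Y}\in\cL_{\omega}(G\actson X)$.
\end{proof}

Taking for $\mathcal{A}$ a single element, a pair $\{m_{H_{1}},m_{H_{2}}\}$, and an arbitrary family $\{m_{H_{\alpha}}\}_{\alpha}$ gives the three parts of \cite[Theorem 2.15]{HayesLW}, on generated subgroups, finite joins and completeness respectively.

\end{document}
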